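\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\def\cO{{\mathcal{O}}}
\def\cA{{\mathcal{A}}}
\def\G{{\mathcal{G}}}
\def\cH{{\mathcal{H}}}
\def\cL{{\mathcal{L}}}
\def\Q{{\mathbb{Q}}}
\def\Z{{\mathbb{Z}}}
\def\AA{{\mathbb{A}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{crl}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title{Rationality of F-regular singularities with a torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a strongly F-regular variety with a torus action of complexity
at most three has rational singularities and satisfies Grauert--Riemenschneider
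vanishing. The dimension and the characteristic are arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

Strong F-regularity, defined in \cite{HH}, is a splitting condition on the
Frobenius pushforwards of a ring of characteristic $p>0$. A strongly F-regular
variety $X$ is Cohen--Macaulay and pseudo-rational \cite{Sm}. In characteristic
zero, these two properties imply that $R^if_*\cO_{\widetilde X}=0$ for every
resolution $f\colon\widetilde X\to X$ and every $i>0$. That deduction uses
Grauert--Riemenschneider vanishing, which fails in characteristic $p$.
It is an open question whether strongly F-regular singularities are rational
in this sense.

The difficulty is that a Frobenius splitting of $X$ usually acquires poles on
$\widetilde X$. When a splitting extends and vanishes along the exceptional
set, the criterion of Mehta and van der Kallen \cite{MK} applies. Without such
a hypothesis, the closest results concern threefolds. Hacon and Witaszek
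\cite{HW1} and Bernasconi and Koll\'ar \cite{BK} treat klt threefolds in large
characteristic and for $p>5$, respectively. Baudin, Kawakami and R\"osler
\cite{BKR} treat strongly F-regular threefolds for all $p$, and Kawakami
\cite{Ka} studies F-pure threefolds. In arbitrary dimension $d$, the extreme
degrees $i=1$ and $i=d-1$ are considered in \cite{IY} and \cite{BKR}.

In this paper we answer the question affirmatively, in all degrees, when $X$
has a torus action whose general orbits have codimension at most three. This
codimension is called the complexity of the action. There is no restriction on
$\dim X$ or $p$. We do not assume resolution of singularities, since the
required local resolutions are constructed in the proof. We do not settle the
question for an arbitrary strongly F-regular variety.

Section 3 proves a vanishing theorem for fractional divisors. If $W$ has
dimension at most three, $D$ is $\Q$-Cartier and $(W,\{D\})$ is strongly
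F-regular, then the round-down of the pullback of $D$ to a log resolution has
no higher direct images. As in \cite{HW1} and \cite{BK}, we follow a relative
minimal model program. We carry only the top higher direct image through the
program, so the intermediate models need not be Cohen--Macaulay. This is why
the argument also works for $p\le5$.

Section 4 decomposes the cohomology of a resolution of $X$ according to the
weights of the torus. The resolution is that of Altmann and Hausen \cite{AH},
used by Liendo and S\"u\ss{} \cite{LS} to study rationality in characteristic
zero. For each weight we choose a quotient of an open subset of $X$ to which
the homogeneous Frobenius splittings descend without poles. This descent goes
back to Watanabe \cite{W}; see also \cite{AIS}. The splittings give vanishing
on the quotient, and Section 3 transfers it to the resolution.

\section{Preliminaries}

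All varieties are defined over an algebraically closed field $k$ of
characteristic $p>0$, and $q=p^e$ with $e\ge1$. For a $\Q$-divisor $D$ on a
normal variety $W$, put $\{D\}=D-\lfloor D\rfloor$. We write $\cO_W(D)$ for
$\cO_W(\lfloor D\rfloor)$, regarded as a subsheaf of $k(W)$. If $D$ is
$\Q$-Cartier and $\pi\colon Y\to W$ is proper birational with $Y$ normal, then
$\pi_*\cO_Y(\pi^*D)=\cO_W(D)$.

\subsection{F-regular pairs}

\begin{dfn}
Let $W$ be a normal affine variety with function field $K$, and let $\Delta$
be an effective $\Q$-divisor. The pair $(W,\Delta)$ is \emph{strongly
F-regular} if, for every nonzero $c\in\cO(W)$, there are $q=p^e$ and a
$K$-linear map $\psi\colon F^e_*K\to K$ such that
\[
\psi(\cO_W(q\Delta))\subset\cO_W\quad\text{and}\quad\psi(c)=1.
\]
For a general $W$ we require this on an affine open covering. The case
$\Delta=0$ defines strong F-regularity of $W$.
\end{dfn}

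The usual definition has $\lceil(q-1)\Delta\rceil$ in place of
$\lfloor q\Delta\rfloor$. The difference is bounded independently of $q$ and
can be absorbed into $c$. Since
$\lfloor qD\rfloor=q\lfloor D\rfloor+\lfloor q\{D\}\rfloor$, checking at each
prime divisor gives
\begin{equation}\label{twist}
\psi(\cO_W(q\{D\}))\subset\cO_W
\iff \psi(\cO_W(qD))\subset\cO_W(D).
\end{equation}

\begin{thm}[{\cite[Theorem 4.3]{SS}, \cite{HaW}}]\label{boundary}
If $W$ is affine and $(W,\Delta_0)$ is strongly F-regular, then there is a
$\Q$-divisor $\Delta\ge\Delta_0$ such that $K_W+\Delta$ is $\Q$-Cartier and
$(W,\Delta)$ is klt.
\end{thm}

\subsection{Rational resolutions}

A \emph{resolution} is a proper birational morphism
$f\colon\widetilde X\to X$ from a smooth variety. We call it \emph{rational}
if $Rf_*\cO_{\widetilde X}=\cO_X$ and $Rf_*\omega_{\widetilde X}=\omega_X$.
When $X$ is Cohen--Macaulay, the first condition implies the second by duality.

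\begin{thm}[Chatzistamatiou--R\"ulling \cite{CR}]\label{CR}
Up to isomorphism, the sheaves $R^if_*\cO_{\widetilde X}$ do not depend on the
resolution $f$ of $X$.
\end{thm}

Let $M$ be a lattice, and let $C\subset M_\Q$ be a polyhedral cone of full
dimension. We denote the character corresponding to $m\in M$ by $\chi^m$.

\begin{lmm}[cf.\ \cite{KKMS,LS}]\label{toroidal}
Let $B=\sum B_i$ be a simple normal crossing divisor on a smooth variety $Y$.
For $m\in C$, let $D(m)=\sum d_i(m)B_i$, where each $d_i$ is the minimum of
finitely many rational linear forms. Then
\[
V=\Spec_Y\bigoplus_{m\in C\cap M}\cO_Y(D(m))\chi^m
\]
is a normal variety and has a rational resolution.
\end{lmm}

\begin{proof}
Near a closed point of $Y$, choose \'etale coordinates $x_1,\dots,x_n$ such
that the components of $B$ are $B_i=\{x_i=0\}$ for $i\le s$. Over this
neighborhood, $V$ is the \'etale pullback of the product of $\AA^{n-s}$ and the
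affine toric variety with weight cone
\[
\{(a,m)\in\Q^s\times C\mid a_i+d_i(m)\ge0\text{ for }1\le i\le s\}.
\]
Thus $(Y\setminus B)\times\Spec k[M]\subset V$ is a toroidal embedding. In
these charts, distinct toric boundary divisors define distinct valuations of
$k(V)$, so the embedding has no self-intersection. By
\cite[Chapter II]{KKMS} it has a toroidal resolution. This resolution is
rational because toric resolutions are rational \cite[Chapter I]{KKMS}.
\end{proof}

\begin{lmm}\label{independent}
Let $g\colon Y'\to Y$ be a projective birational morphism of smooth varieties,
and let $D$ be a $\Q$-divisor on $Y$. If $\{D\}$ and $g^*\{D\}$ have simple
normal crossing supports, then $Rg_*\cO_{Y'}(g^*D)=\cO_Y(D)$.
\end{lmm}

\begin{proof}
By the projection formula we may assume $D=\{D\}$. Put
\[
V=\Spec_Y\bigoplus_{n\in\Z}\cO_Y(nD),\qquad
V'=\Spec_{Y'}\bigoplus_{n\in\Z}\cO_{Y'}(ng^*D).
\]
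A multiple of $D$ is Cartier, so $V'$ is finite over $V\times_YY'$. Hence
$h\colon V'\to V$ is proper and birational. Both varieties have rational
resolutions by Lemma \ref{toroidal}, and a resolution of $V'$ is also one of
$V$. Theorem \ref{CR} gives $Rh_*\cO_{V'}=\cO_V$. The assertion is the part of
degree one.
\end{proof}

\subsection{Results in dimensions two and three}

A quasi-projective variety of dimension at most three, together with a divisor
on it, has a projective log resolution \cite{CP}. We also use the following
two results.

\begin{thm}[{\cite[Theorem 10.4]{K1}}]\label{surface}
Let $g\colon H\to S$ be a proper generically finite morphism of excellent
surfaces, with $H$ regular. Suppose that a line bundle $\cL$ is numerically
equivalent over $S$ to an effective $\Q$-divisor whose coefficients are less
than one. Then $R^1g_*(\omega_H\otimes\cL)=0$.
\end{thm}

\begin{thm}[Hacon--Witaszek \cite{HW2}, Koll\'ar \cite{K2}]\label{MMP}
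Let $(W,\Delta)$ be a quasi-projective klt threefold. There is a sequence of
normal projective birational models over $W$,
\[
W_0\dashrightarrow W_1\dashrightarrow\cdots\dashrightarrow W_r,
\]
with the following properties. Let $E_i$ be the reduced exceptional divisor
of $W_i\to W$, and let $\Delta_i$ be the sum of $E_i$ and the strict transform
of $\Delta$.
\begin{enumerate}
\item $W_0$ is a log resolution of $(W,\Delta)$, and $E_r=0$.
\item Each $(W_i,\Delta_i)$ is dlt, and the components of $E_i$ are
$\Q$-Cartier.
\item Each step is either a flip or a $(K_{W_i}+\Delta_i)$-negative
contraction whose exceptional set is one component of $E_i$.
\end{enumerate}
\end{thm}

The $\Q$-factorial case is in \cite{HW2}. The general case is in \cite{K2},
and starts from a resolution with an ample exceptional divisor \cite{KW}. The
equality $E_r=0$ follows from the negativity lemma: $K_{W_r}+\Delta_r$ is nef
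over $W$, and is numerically equivalent over $W$ to an effective divisor with
support $E_r$.

\section{Vanishing for F-regular threefold pairs}

We fix the following data until Theorem \ref{local}.

\medskip
$W$: a normal affine variety of dimension at most three \par
$D$: a $\Q$-Cartier $\Q$-divisor with $(W,\{D\})$ strongly F-regular \par
$\Delta\ge\{D\}$: a klt boundary given by Theorem \ref{boundary}

\medskip
By a \emph{model} we mean a normal variety $W'$ with a projective birational
morphism to $W$. Let $D'$ be the pullback of $D$ to $W'$. Choose a projective
resolution $g\colon Y\to W'$ such that $\{g^*D'\}$ has simple normal crossing
support, and put
\[
\cH^i(W')=R^ig_*\cO_Y(g^*D').
\]
Any two choices are dominated by a third to which Lemma \ref{independent}
applies. Thus these sheaves do not depend on $g$. We have
$\cH^0(W')=\cO_{W'}(D')$. For reasons of fiber dimension, $\cH^2(W')$ has
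finite support and $\cH^i(W')=0$ for $i\ge3$.

\begin{lmm}\label{codim2}
If $(W',\Gamma)$ is klt for some $\Gamma\ge\{D'\}$, then $\cH^1(W')$ vanishes
at all points of codimension at most two.
\end{lmm}

\begin{proof}
Localize at a point of codimension two. Let $Z$ be the closed fiber of $g$,
and put $G=\lfloor g^*D'\rfloor$. By local duality it suffices to prove
$H^1_Z(Y,\cO_Y(K_Y-G))=0$. Since $-G$ is numerically equivalent over $W'$ to
$\{g^*D'\}$, Theorem \ref{surface} gives $H^1(Y,\cO_Y(K_Y-G))=0$. It remains
to extend sections of $\cO_Y(K_Y-G)$ from $Y\setminus Z$ to $Y$.

A nonzero section is a rational canonical form $\eta$ with
$\dv_{W'}\eta\ge\lfloor D'\rfloor$. The divisor $\dv_{W'}\eta+\Gamma-D'$ is
effective and $\Q$-Cartier. Writing $K_Y+\Gamma_Y=g^*(K_{W'}+\Gamma)$, we obtain
\[
\dv_Y\eta\ge g^*D'-\Gamma_Y.
\]
The left side is integral, and every coefficient of $\Gamma_Y$ is less than
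one. Hence $\dv_Y\eta\ge G$.
\end{proof}

The next lemma uses the hyperplane section argument of \cite{BKR}; compare
also \cite{IY}.

\begin{lmm}\label{first}
We have $\cH^1(W)=0$.
\end{lmm}

\begin{proof}
By Lemma \ref{codim2}, we need only consider a closed point $x$ of a threefold
$W$. We first show that $H^2_x(\cO_W(D))=0$.

As $D$ is $\Q$-Cartier, the stalks $\cO_W(nD)_x$ fall into finitely many
isomorphism classes. They are reflexive, so their second local cohomology
modules have finite length. Choose a nonzero $c\in\cO(W)$ that annihilates all
of these modules. By \eqref{twist}, for some $q$ the identity factors as
\[
\cO_W(D)\longrightarrow F^e_*\cO_W(qD)
\xrightarrow{F^e_*c}F^e_*\cO_W(qD)\xrightarrow{\psi}\cO_W(D).
\]
The middle map is zero on $H^2_x$, which proves the claim.

Let $\pi\colon Y\to W$ be a projective log resolution, and put
$\cL=\cO_Y(\pi^*D)$. Choose a general sufficiently ample smooth surface
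$H\subset Y$. Then $R^2\pi_*(\omega_Y(H)\otimes\cL^{-1})=0$, so adjunction
gives a surjection
\[
R^1\pi_*(\omega_H\otimes\cL^{-1})\longrightarrow
R^2\pi_*(\omega_Y\otimes\cL^{-1}).
\]
The coefficients of $\{\pi^*D\}|_H$ are less than one by Bertini's theorem.
The left side therefore vanishes by Theorem \ref{surface}. Local duality gives
$H^1_Z(Y,\cL)=0$, where $Z=\pi^{-1}(x)$.

Now localize at $x$. By Lemma \ref{codim2}, the higher direct images of $\cL$
vanish on the punctured spectrum. Thus
\[
\cH^1(W)_x=H^1(Y,\cL)\hookrightarrow H^1(Y\setminus Z,\cL)
=H^2_x(\cO_W(D))=0.\qedhere
\]
\end{proof}

We turn to $\cH^2$, so assume $\dim W=3$. Take the sequence of Theorem
\ref{MMP}, and let $D_i$ be the pullback of $D$ to $W_i$. Note that
$\Delta_i\ge\{D_i\}$.

\begin{lmm}\label{contraction}
If $\rho\colon W_i\to W_{i+1}$ is a divisorial step, then
$R^2\rho_*\cO_{W_i}(D_i)=0$.
\end{lmm}

\begin{proof}
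Let $S$ be the exceptional divisor. We may assume that $\rho(S)$ is a point,
since otherwise all fibers have dimension at most one. Put
$G=\lfloor D_i\rfloor$ and
\[
\G_n=\cO_{W_i}(G-nS)/\cO_{W_i}(G-(n+1)S),\qquad n\ge0.
\]
These are $\cO_S$-modules. Since $S$ is $\Q$-Cartier, the filtration defining
them is cofinal with the adic filtration along $S$. By the theorem on formal
functions, it suffices to prove $H^2(S,\G_n)=0$ for all $n$. Equivalently, we
must show that $\Hom_S(\G_n,\omega_S)=0$.

Fix $n$ and put $B=K_{W_i}-G+(n+1)S$. Outside a finite set, both $W_i$ and
$\cO_{W_i}(G-nS)$ are Cohen--Macaulay. Let $S^\circ$ be the complement of this
set in $S$. Dualizing the sequence that defines $\G_n$ gives, on $S^\circ$,
\[
\mathcal{H}om_S(\G_n,\omega_S)
\cong\mathcal{E}xt^1_{W_i}(\G_n,\omega_{W_i})
\cong\cO_{W_i}(B)/\cO_{W_i}(B-S).
\]
Let $\theta$ be the coefficient of $S$ in $\{D_i\}$. The divisor
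\[
B'=K_{W_i}+\Delta_i-D_i+(n+\theta)S
\]
is $\Q$-Cartier. Moreover, $B'-B=\Delta_i-\{D_i\}-(1-\theta)S$ is effective
and does not contain $S$.

Suppose that $\Hom_S(\G_n,\omega_S)\ne0$. As $\omega_S$ is torsion-free, we
obtain a generically nonzero section of $\cO_{W_i}(B)/\cO_{W_i}(B-S)$ on
$S^\circ$. For sufficiently divisible $\ell$, its $\ell$-th power is a nonzero
section of the line bundle $\cO_{W_i}(\ell B')|_{S^\circ}$.

Let $H$ be a general hyperplane section of $W_i$. The complete curve
$\gamma=S\cap H$ lies in $S^\circ$, and the section just obtained shows that
$B'\cdot\gamma\ge0$. However, $(K_{W_i}+\Delta_i)\cdot\gamma<0$ and
$D_i\cdot\gamma=0$. Also $S\cdot\gamma<0$, because $\gamma$ is an exceptional
curve on the normal surface $H$. Hence $B'\cdot\gamma<0$, a contradiction.
\end{proof}

\begin{lmm}\label{second}
We have $\cH^2(W)=0$.
\end{lmm}

\begin{proof}
For small rational $\varepsilon>0$, the pair
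$(W_i,\Delta_i-\varepsilon E_i)$ is klt and its boundary is at least
$\{D_i\}$. By Lemma \ref{codim2}, $\cH^1(W_i)$ has finite support. So does
$\cH^2(W_i)$. For any morphism of models $\rho\colon W_i\to W'$, the Leray
spectral sequence therefore gives an exact sequence
\begin{equation}\label{leray}
R^2\rho_*\cO_{W_i}(D_i)\longrightarrow\cH^2(W')
\longrightarrow\rho_*\cH^2(W_i)\longrightarrow0.
\end{equation}

We show by induction that $\cH^2(W_i)=0$. For $i=0$ we may take the identity
as the resolution. At a divisorial step, the assertion follows from
\eqref{leray} and Lemma \ref{contraction}.

At a flip $W_i\to W'\leftarrow W_{i+1}$, the fibers have dimension at most
one. Applying \eqref{leray} to the first morphism gives $\cH^2(W')=0$.
Applying it to the second shows that the direct image of $\cH^2(W_{i+1})$ is
zero. This sheaf has finite support, so it is itself zero.

Finally, $W_r\to W$ has no exceptional divisor. One more application of
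\eqref{leray} gives $\cH^2(W)=0$.
\end{proof}

The following statement is local on $W$, so Lemmas \ref{first} and
\ref{second} prove it.

\begin{thm}\label{local}
Let $W$ be a normal variety of dimension at most three, and let $D$ be a
$\Q$-Cartier $\Q$-divisor such that $(W,\{D\})$ is strongly F-regular. Let
$\pi\colon Y\to W$ be a projective resolution such that $\{\pi^*D\}$ has simple
normal crossing support. Then
\[
R\pi_*\cO_Y(\lfloor\pi^*D\rfloor)=\cO_W(\lfloor D\rfloor).
\]
\end{thm}

\section{Vanishing for varieties with a torus action}

Let $X=\Spec R$ be strongly F-regular, with a torus action of complexity at
most three. Let $M$ be the lattice generated by the weights of $R$, and let
$K$ be the field of invariant rational functions. Then $K$ has transcendence
degree at most three over $k$. Inverting all nonzero homogeneous elements of
$R$ gives a ring isomorphic to $K[M]$. We may thus write
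\[
R=\bigoplus_{m\in M}R_m\chi^m\subset K[M],\qquad R_m\subset K.
\]
Choose nonzero homogeneous generators $a_1\chi^{m_1},\dots,a_t\chi^{m_t}$ of
$R$. Let $C\subset M_\Q$ be the cone generated by the $m_j$.

\subsection{Construction of a resolution}

We give the construction of \cite{AH} in the form needed here, since that
paper works in characteristic zero. Choose a fan $\Sigma$ with support $C$
that subdivides every cone generated by a basis of $M_\Q$ taken from the
$m_j$. For $m\in C$, consider the polyhedron
\[
P_m=\Bigl\{\lambda\in\Q_{\ge0}^t\Bigm|\sum\lambda_jm_j=m\Bigr\}.
\]
On each ray of $\Sigma$, choose a nonzero $u\in M$ such that all vertices of
$P_u$ are integral. Let $I_u\subset R_u$ be the $R_0$-module generated by the
monomials $\prod a_j^{\lambda_j}$ corresponding to these vertices.

By \cite{CP}, there is a smooth variety $Y$, projective over $\Spec R_0$ and
with function field $K$, on which all $I_u\cO_Y$ are invertible and all
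$\dv a_j$ are supported in one simple normal crossing divisor. For $m\in C$
define
\[
D(m)=-\sum_P\min_{\lambda\in P_m}
\Bigl(\sum_j\lambda_j\ord_Pa_j\Bigr)P,
\]
where $P$ runs over the prime divisors of $Y$. Each minimum is finite, because
the monomials of weight zero belong to $R_0$ and are regular on $Y$. By linear
programming duality, each coefficient of $D(m)$ is the minimum of finitely
many rational linear forms in $m$.

\begin{lmm}\label{linear}
The map $m\mapsto D(m)$ is linear on each cone of $\Sigma$. For every
$m\in C$ and every sufficiently divisible $n>0$, the divisor $nD(m)$ is
integral and $\cO_Y(nD(m))$ is generated by elements of $R_{nm}$.
\end{lmm}

\begin{proof}
Each minimum is attained at a vertex of $P_m$. The vertices arise by expressing
$m$ as a nonnegative combination of a basis taken from the $m_j$. On the
interior of a maximal cone of $\Sigma$, the set of bases for which this is
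possible is constant. There each coefficient of $D(m)$ is a maximum of linear
forms. Being both convex and concave, it is linear, and linearity extends to
the boundary by continuity.

For the chosen vectors $u$ we have $I_u\cO_Y=\cO_Y(D(u))$, since the orders
agree along every prime divisor. A multiple of $m$ is a sum of such vectors
lying in one cone of $\Sigma$. This gives the second assertion.
\end{proof}

\begin{lmm}\label{resolution}
There is a resolution $\widetilde X\to X$ with
\[
H^i(\widetilde X,\cO_{\widetilde X})
=\bigoplus_{m\in C\cap M}H^i(Y,\cO_Y(D(m)))
\]
for all $i$. Moreover, $R_m=H^0(Y,\cO_Y(D(m)))$ for $m\in C\cap M$.
\end{lmm}

\begin{proof}
Put $\cA=\bigoplus_{m\in C\cap M}\cO_Y(D(m))\chi^m$ and $V=\Spec_Y\cA$. By
Lemma \ref{toroidal}, $V$ is a variety with a rational resolution
$\widetilde X\to V$. Each $a_j\chi^{m_j}$ is a global section of $\cA$, so
there is a birational morphism $V\to X$.

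By Lemma \ref{linear}, every homogeneous local section of $\cA$ has a power in
the image of $\cO_Y\otimes_{R_0}R$. Thus $V$ is finite over
$Y\times_{\Spec R_0}X$, and hence proper over $X$. The cohomology formula holds
because $V$ is affine over $Y$. The last assertion follows from the normality
of $X$.
\end{proof}

\subsection{The quotient attached to a weight}

Fix $m\in C\cap M$. Choose a maximal cone $\sigma\in\Sigma$ containing $m$,
and a sufficiently divisible $w\in M$ in the interior of $\sigma$. The
semiample divisor $D(w)$ defines a contraction
\[
\pi\colon Y\longrightarrow W=\Proj\bigoplus_{n\ge0}R_{nw}
\]
onto a normal variety.

\begin{lmm}\label{quotient}
The morphism $\pi$ is birational. There are an ample Cartier divisor $A$ and a
semiample $\Q$-Cartier $\Q$-divisor $D$ on $W$ such that $D(w)=\pi^*A$ and
$D(m)=\pi^*D$. For all integers $a,b\ge0$,
\begin{equation}\label{sections}
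R_{am+bw}=H^0(W,\cO_W(aD+bA)).
\end{equation}
\end{lmm}

\begin{proof}
Every element of $K$ is a ratio of two elements of some $R_\mu$. The weights of
$R$ form a finitely generated semigroup generating $M$, which therefore
contains a translate of $C\cap M$. As $w$ is interior to $C$, we have
$R_{nw-\mu}\ne0$ for $n\gg0$. Every element of $K$ is thus a ratio of elements
of some $R_{nw}$. Hence $\pi$ is birational, and $D(w)=\pi^*A$ with $A$ ample.

For small rational $\varepsilon>0$, both $D(m)$ and
\[
D(w)-\varepsilon D(m)=D(w-\varepsilon m)
\]
are semiample. Thus $D(m)$ has degree zero on every curve contracted by $\pi$.
The morphism defined by a multiple of $D(m)$ therefore factors through $\pi$,
and $D=\pi_*D(m)$ has the stated properties. Equation \eqref{sections} follows
from Lemmas \ref{linear} and \ref{resolution}.
\end{proof}

\begin{lmm}\label{descent}
The pair $(W,\{D\})$ is strongly F-regular, and $H^i(W,\cO_W(D))=0$ for all
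$i>0$.
\end{lmm}

\begin{proof}
For a nonzero $s\in R$ of degree $nw$ with $n>0$, let $W_s$ be the
corresponding affine open subset of $W$. Localizing \eqref{sections} gives
\begin{equation}\label{localized}
(R_s)_{am+bw}=H^0(W_s,\cO_W(aD+bA)),\qquad a,b\ge0.
\end{equation}
The modules $F^e_*R$ and $F^e_*R_s$ are finitely generated and
$\frac1qM$-graded. Consequently, a linear map from either of them to the
respective ring is a finite sum of homogeneous maps. If it sends a homogeneous
element to $1$, then so does one of its homogeneous components.

Let $0\ne c\in\cO(W_s)=(R_s)_0$. As $R_s$ is strongly F-regular, there is a map
$\varphi\colon F^e_*R_s\to R_s$ of degree zero with $\varphi(c)=1$. Extend it
to $F^e_*K[M]$, and let $\psi\colon F^e_*K\to K$ be its restriction to degree
zero. Linearity gives
\[
\varphi(h\chi^{qm})=\psi(h)\chi^m\qquad(h\in K).
\]
By \eqref{localized}, $\psi$ maps $\cO_{W_s}(qD)$ into $\cO_{W_s}(D)$. The
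first assertion now follows from \eqref{twist}.

For the second assertion, we first find $b>0$ such that
\begin{equation}\label{serre}
H^i(W,\cO_W(aD+bA))=0\qquad\text{for all }a\ge0\text{ and }i>0.
\end{equation}
Choose $\ell>0$ such that $\ell D$ is Cartier and globally generated. A set of
$N$ generating sections defines a finite morphism
\[
\Spec_W\bigoplus_{a\ge0}\cO_W(aD)\longrightarrow W\times\AA^N.
\]
Its source is therefore projective over $\Spec R_0\times\AA^N$, with the
pullback of $A$ relatively ample. Serre vanishing on the source gives
\eqref{serre} for all $b\gg0$.

Fix such a $b$ and a nonzero $c\in R_{bw}$. Strong F-regularity of $R$ provides
a homogeneous map $\varphi\colon F^e_*R\to R$ with $\varphi(c\chi^{bw})=1$. It
maps $R_{q\mu+bw}$ into $R_\mu$ for every $\mu$. By \eqref{localized}, its
localizations define a map of sheaves
\[
F^e_*\cO_W(qD+bA)\longrightarrow\cO_W(D).
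\]
This is a left inverse of the map $h\mapsto ch^q$. Hence $H^i(W,\cO_W(D))$
embeds in $H^i(W,\cO_W(qD+bA))$, which vanishes for $i>0$ by \eqref{serre}.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $X$ be a strongly F-regular variety with a torus action of complexity at
most three. Then $X$ is covered by open subsets that have rational resolutions.
Every resolution $f\colon\widetilde X\to X$ satisfies
\[
R^if_*\cO_{\widetilde X}=R^if_*\omega_{\widetilde X}=0\quad(i>0),
\qquad f_*\omega_{\widetilde X}=\omega_X.
\]
\end{thm}

\begin{proof}
A normal variety with a torus action is covered by invariant affine open
subsets \cite{Su}. By Theorem \ref{CR}, it suffices to treat the affine case
and the resolution of Lemma \ref{resolution}.

For each $m\in C\cap M$, take $\pi\colon Y\to W$ and $D$ as in Lemma
\ref{quotient}. We have $\dim W\le3$, and $(W,\{D\})$ is strongly F-regular by
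Lemma \ref{descent}. Theorem \ref{local} and Lemma \ref{descent} give
\[
H^i(Y,\cO_Y(D(m)))=H^i(W,\cO_W(D))=0\qquad(i>0).
\]
Summing over $m$, we obtain $Rf_*\cO_{\widetilde X}=\cO_X$. Since $X$ is
Cohen--Macaulay, duality gives the assertions about $\omega_{\widetilde X}$.
\end{proof}

\begin{crl}
Let $R$ be a finitely generated strongly F-regular $k$-domain, graded by a
lattice with $k$ in degree zero. If the degrees of its nonzero homogeneous
elements generate a group of rank at least $\dim R-3$, then $\Spec R$ has a
rational resolution.
\end{crl}

\begin{exa}
Let $W$ be a globally F-regular projective threefold, possibly singular, and
let $L_1,\dots,L_r$ be ample line bundles with $r\ge1$. The ring
\[
\bigoplus_{n_1,\dots,n_r\ge0}
H^0(W,L_1^{n_1}\otimes\cdots\otimes L_r^{n_r})
\]
is strongly F-regular \cite{Ha} and has dimension $r+3$. Its spectrum
therefore has a rational resolution for every $r$ and every $p$.
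\end{exa}

In this section, the bound on the complexity was used only to construct $Y$
and to apply Theorem \ref{local}. Thus, granting resolution of singularities,
an affirmative answer to the following question in dimensions at most $c$
would extend Theorem \ref{main} to complexity $c$.

\medskip\noindent\textbf{Question.}
Does Theorem \ref{local} hold when $\dim W\ge4$?

\end{document}
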